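\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem*{nthm}{Theorem}
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sdef}[sthm]{Definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\pin}[1]{\langle #1\rangle}

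\begin{document}
\title{Frobenius closed parameter ideals beyond the Cohen-Macaulay case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Cohen-Macaulay local ring, one Frobenius closed parameter ideal forces all parameter ideals to be Frobenius closed. Quy and Shimomoto asked whether this holds in every local ring, and whether the Frobenius powers of a Frobenius closed parameter ideal are Frobenius closed. We answer both questions negatively in every prime characteristic, even for normal graded isolated singularities and for Buchsbaum domains. We also construct a complete domain which is not $F$-injective although every Frobenius power of one parameter ideal is Frobenius closed. Finally, we give a strong negative answer to their deformation question: there is a complete domain $R$ all of whose parameter ideals are Frobenius closed, while the same fails for $R[[u]]$.
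\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ in a ring of prime characteristic $p$ is Frobenius closed if $z^{p^e}\in I^{[p^e]}$ implies $z\in I$. A Noetherian local ring is \textbf{parameter $F$-closed} if every ideal generated by a system of parameters is Frobenius closed. Quy and Shimomoto \cite{QS} named this class and proved that it is strictly contained in the class of $F$-injective rings. It contains all $F$-pure rings. For Cohen-Macaulay rings the condition is completely understood.

\begin{nthm}[Fedder \cite{Fedder}; see {\cite[Corollary~3.9]{QS}}]
For a Cohen-Macaulay local ring $R$ of prime characteristic, the following are equivalent: some parameter ideal is Frobenius closed; $R$ is parameter $F$-closed; $R$ is $F$-injective. If these conditions hold for $R/sR$, where $s$ is a nonzerodivisor in the maximal ideal, then they hold for $R$.
\end{nthm}

Ma \cite{Ma} extended the equivalence of the last two conditions to generalized Cohen-Macaulay rings, that is, rings whose lower local cohomology modules have finite length. For tight closure, testing one ideal suffices without any assumption on depth: an equidimensional local quotient of a Cohen-Macaulay ring is $F$-rational once a single parameter ideal is tightly closed \cite[Theorem~4.2]{HH}.

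Two of the open problems in \cite[Section~8]{QS} ask how much of Fedder's theorem holds for arbitrary local rings. Problem~1 asks whether the Frobenius powers of a Frobenius closed parameter ideal are Frobenius closed, and whether one such ideal makes the ring parameter $F$-closed. A later problem asks whether $R$ is parameter $F$-closed whenever $R/sR$ is. We answer these questions in every characteristic.

Section 2 expresses the Frobenius closure of a parameter ideal through the Koszul homology of a small module with a Frobenius action. This module is either a lower local cohomology module or the cokernel of an inclusion into a Cohen-Macaulay ring. In Section 3 we settle Problem~1.

\begin{theorem}\label{thm A}
For every prime $p$, each of the following classes contains a local domain $R$ of characteristic $p$ with a Frobenius closed parameter ideal $\mfq$, such that $\mfq^{[p^e]}$ is not Frobenius closed for any $e\ge 1$ and $R$ is not $F$-injective.
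\begin{itemize}
\item Complete rings of dimension $2$ with residue field $\F_p$.
\item Complete Buchsbaum rings of dimension $2$.
\item Local rings at the vertex of standard graded normal domains with an isolated singularity, of any given dimension $d\ge 3$, over any given algebraically closed field of characteristic $p$.
\end{itemize}
There is no such ring of dimension at most $1$, and no normal one of dimension at most $2$.
\end{theorem}

One might hope to recover $F$-injectivity by assuming that all the Frobenius powers of $\mfq$ are Frobenius closed. This works for generalized Cohen-Macaulay rings. In Section 4 we use vector bundles on a supersingular elliptic curve to show that it fails in general.

\begin{theorem}\label{thm B}
Let $d=4$ if $p\ne 3$, and $d=5$ if $p=3$. There is a complete local domain $R$ of dimension $d$ with residue field $\F_p$ which is not $F$-injective, and which has a parameter ideal $\mfq$ such that $\mfq^{[p^e]}$ is Frobenius closed for every $e\ge 0$.
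\end{theorem}

Section 5 concerns deformation. The closest earlier work is the example of Schwede and Simpson \cite{SS}, over an imperfect field of characteristic two, showing that $F$-injectivity does not deform. Their special fiber is a cone over a product of two curves, so it is generalized Cohen-Macaulay, and it is parameter $F$-closed by Ma's theorem. Their ring thus already gives a negative answer to the deformation question in characteristic two, because it fails to be $F$-injective. We show that deformation fails among $F$-injective rings, in all characteristics, and even when the deformation is trivial.

\begin{theorem}\label{thm C}
For every prime $p$, the following rings of characteristic $p$ exist.
\begin{itemize}
\item A complete $F$-injective local ring $R$ of dimension $4$ with residue field $\F_p$ and a nonzerodivisor $s$ such that $R/sR$ is $F$-pure, but $R$ is not parameter $F$-closed.
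\item An $F$-finite complete local domain $R$ of dimension $4$ which is parameter $F$-closed, such that $R[[u]]$ is $F$-injective but not parameter $F$-closed.
\end{itemize}
\end{theorem}

In particular, no condition that is preserved by adjoining a power series variable can characterize parameter $F$-closed rings. A few remaining questions are collected at the end of Section 5.

\section{Preliminaries}

All rings are Noetherian of prime characteristic $p$, the letter $q$ denotes a power $p^e$ with $e\ge 0$, and $\mfm$ denotes the maximal ideal of the local ring under discussion. The \textbf{Frobenius closure} $I^F$ of an ideal $I$ consists of the elements $z$ with $z^q\in I^{[q]}$ for some $q$. A local ring $R$ is \textbf{$F$-injective} if Frobenius acts injectively on every $H^i_\mfm(R)$. For a sequence $\ff=f_1,\ldots,f_d$ we write $\ff^q=f_1^q,\ldots,f_d^q$.

\subsection{Frobenius actions on Koszul homology}

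A \textbf{Frobenius action} on an $R$-module $M$ is an additive map $F:M\to M$ with $F(rm)=r^pF(m)$. Applying $F$ to coefficients gives an additive map of Koszul complexes $\Kos(\ff;M)\to\Kos(\ff^p;M)$.

\begin{sdef}
For a module $M$ with a Frobenius action, set
\[
N_j(\ff;M)=\bigcup_{e\ge 0}\ker\left(F^e:H_j(\ff;M)\to H_j(\ff^{p^e};M)\right).
\]
In particular, $N_0(\ff;R)=(\ff)^F/(\ff)$.
\end{sdef}

Maddox and Pandey \cite[Lemma~2.14]{MP} study the local cohomology of a subring of an $F$-rational ring through the Frobenius action on the cokernel of the inclusion. We need the following version of this comparison for Koszul homology.

\begin{slem}\label{lem: cokernel}
Let $R\subset S$ be a module-finite extension of local rings, with $S$ Cohen-Macaulay and $F$-injective. For every system of parameters $\ff$ of $R$, we have $(\ff)^F/(\ff)\simeq N_1(\ff;S/R)$.
\end{slem}

\begin{proof}
Each $\ff^q$ is a regular sequence on $S$, so there are exact sequences
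\[
0\to H_1(\ff^q;S/R)\to R/(\ff^q)\to S/(\ff^q)S
\]
compatible with $F$. By Fedder's theorem $(\ff)S$ is Frobenius closed. Hence every element of $R/(\ff)$ killed by $F^e$ lies in $H_1(\ff;S/R)$, and the sequence for $q=p^e$ shows that it is killed by $F^e$ there. The reverse inclusion is clear.
\end{proof}

For normal rings, we use a local cohomology module in place of the cokernel.

\begin{slem}\label{lem: one module}
Let $R$ be a local ring of dimension $d$, and let $t<d$. Suppose that $H^i_\mfm(R)=0$ for $i\ne t,d$, and that $F$ is injective on $H^d_\mfm(R)$. For every system of parameters $\ff$, we have $(\ff)^F/(\ff)\simeq N_t(\ff;H^t_\mfm(R))$.
\end{slem}

\begin{proof}
Let $\check C$ be the \v{C}ech complex on $\ff$. The homology of $\Kos(\ff^q;R)$ has finite length, so the projection $\Kos(\ff^q;R)\otimes\check C\to\Kos(\ff^q;R)$ is a quasi-isomorphism. The canonical truncation $\check C^{\le t}$ is an $F$-stable subcomplex, and the maps
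\[
\check C^{\le t}\to H^t_\mfm(R)[-t],\qquad \check C/\check C^{\le t}\to H^d_\mfm(R)[-d]
\]
are quasi-isomorphisms commuting with $F$. Tensoring with the Koszul complex gives exact sequences
\[
0=H_{d+1}(\ff^q;H^d_\mfm(R))\to H_t(\ff^q;H^t_\mfm(R))\to R/(\ff^q)\to H_d(\ff^q;H^d_\mfm(R))
\]
compatible with $F$. The last term is a submodule of $H^d_\mfm(R)$, so $F$ is injective on it. We conclude as in Lemma~\ref{lem: cokernel}.
\end{proof}

\subsection{A pinching construction}

Fix $\tau\in\F_{p^2}\setminus\F_p$. The following ring is a quadratic twist of the amalgamated duplication of D'Anna and Fontana \cite{DF}. Gluing constructions are also used to build the examples in \cite{QS} and \cite{SS}.

\begin{sdef}\label{def: pinch}
Let $Q$ be a complete local ring whose residue field does not contain $\F_{p^2}$, so that $Q'=Q\otimes_{\F_p}\F_{p^2}=Q\oplus Q\tau$ is local. For a proper ideal $I\subset Q$, set
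\[
Q\pin{I}=Q+IQ'=Q\oplus I\tau\subset Q'.
\]
\end{sdef}

This is a complete local ring, finite over $Q$, with the same residue field as $Q$. It is a domain if $Q'$ is, and its quotient by the ideal $IQ'$ is $Q/I$.

\begin{scor}\label{cor: pinch}
Suppose that $Q$ is Cohen-Macaulay and $F$-injective of dimension $d$, and that $A=Q/I$ has dimension at most $d-2$. Let $R=Q\pin I$.
\begin{enumerate}
\item For every system of parameters $\ff$ of $R$, we have $(\ff)^F/(\ff)\simeq N_1(\ff;A)$.
\item $R$ is $F$-injective if and only if $A$ is.
\end{enumerate}
\end{scor}

\begin{proof}
Since $H^i_\mfm(Q')=H^i_\mfm(Q)\otimes_{\F_p}\F_{p^2}$, the ring $Q'$ is Cohen-Macaulay and $F$-injective. The cokernel $Q'/R=A\tau$ is isomorphic to $A$ as an $R$-module. As $\tau+\tau^p\in\F_p$, its Frobenius action is $a\tau\mapsto -a^p\tau$. The sign does not affect kernels, so (1) follows from Lemma~\ref{lem: cokernel}.

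The long exact sequence of local cohomology gives $H^i_\mfm(R)\simeq H^{i-1}_\mfm(A)$ for $i<d$ and $H^d_\mfm(R)\simeq H^d_\mfm(Q')$. These isomorphisms commute with $F$ up to sign, which proves (2).
\end{proof}

\subsection{Two injectivity lemmas}

The first lemma is standard.

\begin{slem}\label{lem: curve}
Let $\cW$ be a vector bundle on a smooth projective curve $X$ over a perfect field. If $H^0(X,F^*\cW\otimes\omega_X)=0$, then $F:H^1(X,\cW)\to H^1(X,F^*\cW)$ is injective.
\end{slem}

\begin{proof}
The exterior derivative embeds $\mathcal B=F_*\cO_X/\cO_X$ into $F_*\omega_X$. The kernel in question is a quotient of $H^0(X,\cW\otimes\mathcal B)$, which is contained in $H^0(X,F^*\cW\otimes\omega_X)=0$.
\end{proof}

The second lemma provides an inseparable field extension whose inseparability cannot be detected by short linear relations. Fix $n\ge 2$, let $K=\F_p(a_0,\ldots,a_{n-1})$ be a rational function field, and let $L=K(\theta)$, where
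\begin{equation}\label{eq: theta}
\theta^{pn}+a_{n-1}\theta^{p(n-1)}+\cdots+a_1\theta^p+a_0=0.
\end{equation}
The defining polynomial is monic and linear in $a_0$, so it is irreducible over $K$ by Gauss's lemma. Thus $[L:K]=pn$, and $L=\F_p(a_1,\ldots,a_{n-1},\theta)$ is purely transcendental over $\F_p$. For $n=2$ this is the extension used by Enescu and Hochster \cite[Example~2.16]{EH}.

\begin{slem}\label{lem: field}
Let $Z$ be an $L$-vector space, and let $U\subset Z$ be a $K$-subspace of dimension at most $n$. Then the natural map $U\otimes_KK^{1/p}\to Z\otimes_LL^{1/p}$ is injective. Moreover, if $\alpha\in L$ and $\alpha^q\in K$, then $\alpha\in K$.
\end{slem}

\begin{proof}
First let $Z=L$. Write $b_i=a_i^{1/p}$, so that $K^{1/p}=\F_p(b_0,\ldots,b_{n-1})$. The polynomial $g=T^n+\sum_{i<n}b_iT^i$ is irreducible over $K^{1/p}$, and $g(\theta)=0$. Choose $z_1,\ldots,z_r\in K[T]$ of degree less than $pn$ whose values at $\theta$ form a basis of $U$. Suppose that $\sum_l c_lz_l(\theta)=0$ with $c_l\in K^{1/p}$ not all zero. Then the $K^{1/p}$-span $\Sigma\subset L^{1/p}$ of the $z_l(\theta)$ has dimension less than $n$.

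The $z_l$ remain linearly independent as polynomials over $K^{1/p}$. Hence $h=\sum_l c_lz_l$ is a nonzero multiple of $g$ of degree less than $pn$, and we may write $h=g^jh_1$ with $1\le j<p$ and $h_1(\theta)\ne0$. The derivations $\partial_i=\partial/\partial b_i$ kill $K[T]$, so $\partial_0^{j-1}\partial_ih$ is again a $K^{1/p}$-linear combination of the $z_l$. By the Leibniz rule,
\[
\partial_0^{j-1}\partial_ih\equiv j!\,T^ih_1\pmod g.
\]
Therefore $\Sigma$ contains $\theta^ih_1(\theta)$ for $0\le i<n$. These $n$ elements are linearly independent over $K^{1/p}$ because $g$ is irreducible, a contradiction.

For general $Z$, choose an $L$-basis. A nonzero element of $U\otimes_KK^{1/p}$ has nonzero image in $\lambda(U)\otimes_KK^{1/p}$ for some coordinate function $\lambda:Z\to L$. By the first case, the corresponding coordinate of its image in $Z\otimes_LL^{1/p}$ is nonzero.

Finally, taking $U=K+K\alpha\subset L$ shows that $L\cap K^{1/p}=K$. The last assertion follows by induction on $e$.
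\end{proof}

\section{Rings with one Frobenius closed parameter ideal}

This section proves Theorem~\ref{thm A}. We begin with the restrictions on dimension, and then treat the three classes in order.

\begin{slem}
Let $R$ be a local ring with a Frobenius closed parameter ideal $\mfq$. If $\dim R\le1$, or if $R$ is normal and $\dim R\le 2$, then $R$ is parameter $F$-closed.
\end{slem}

\begin{proof}
By Fedder's theorem it suffices to show that $R$ is Cohen-Macaulay. Only the case $\dim R=1$, $\mfq=(x)$, needs an argument. The nilradical $\mfn$ lies in $\mfq^F=(x)$, and $x$ is a nonzerodivisor modulo $\mfn$. So $\mfn=x\mfn$, and $\mfn=0$ by Nakayama's lemma. Thus $R$ is reduced of dimension one, hence Cohen-Macaulay.
\end{proof}

\subsection{Dimension two}

\begin{sthm}\label{thm: dim two}
Let $S=\F_{p^3}[[x,y]]$. Let $\lambda_1,\lambda_2:\F_{p^3}\to\F_p$ be $\F_p$-linear maps with $\ker\lambda_1\cap\ker\lambda_2=\F_p$, and set
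\[
R_1=\{\alpha x+\beta y\mid \lambda_1(\alpha)+\lambda_2(\beta)=0\},\qquad R=\F_p+R_1+(x,y)^2S.
\]
Then $\mfq=(x,y)R$ is Frobenius closed, $\mfq^{[q]}$ is not Frobenius closed for any $q>1$, and $R$ is not $F$-injective.
\end{sthm}

\begin{proof}
The ring $R$ lies between $\F_p[[x,y]]$ and $S$, so it is a complete local domain with system of parameters $x,y$. The kernel of the map $R_1\oplus R_1\to S$, $(r,r')\mapsto xr+yr'$, consists of the pairs $(\gamma y,-\gamma x)$ with $\lambda_1(\gamma)=\lambda_2(\gamma)=0$. The image therefore has dimension $10-1=9$ over $\F_p$, and so it contains every quadratic form. It follows that $(x,y)^2S\subset\mfq$.

An element of $\mfq^F$ is thus congruent modulo $\mfq$ to a linear form $\alpha x+\beta y$. Comparing the coefficients of $x^q$ and $y^q$ in a relation $\alpha^qx^q+\beta^qy^q\in(x^q,y^q)R$ gives $\alpha^q,\beta^q\in\F_p$. Hence $\alpha,\beta\in\F_p$, and $\mfq^F=\mfq$.

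Now let $q>1$, and choose $\gamma$ with $\lambda_1(\gamma)\ne0$. Then $\gamma x\notin R$ and $(\gamma x)^p\in R$. The only expression $\gamma x^{q+1}=x^qr+y^qr'$ with linear forms $r,r'$ has $r=\gamma x$, so $\gamma x^{q+1}\in R\setminus\mfq^{[q]}$. Its $p$th power $x^{pq}(\gamma x)^p$ lies in $\mfq^{[pq]}$. Finally, $F$ kills the nonzero class of $\gamma x$ in $H^1_\mfm(R)\simeq S/R$.
\end{proof}

\begin{sthm}\label{thm: Buchsbaum}
Let $K\subset L=K(\theta)$ be as in \eqref{eq: theta}, let $K_1=K(\theta^p)$, and set
\[
R=K+yK_1[[y]]+xL[[x,y]]\subset L[[x,y]].
\]
Then $R$ is Buchsbaum, $\mfq=(x,y)R$ is Frobenius closed, $\mfq^{[q]}$ is not Frobenius closed for any $q>1$, and $R$ is not $F$-injective.
\end{sthm}

\begin{proof}
The ring $R$ is a complete local domain, finite over $K[[x,y]]$. It has the same maximal ideal as the Cohen-Macaulay ring $S=(K_1+xL[[x]])[[y]]$. So its only nonzero lower local cohomology module is $H^1_\mfm(R)\simeq S/R=K_1/K$, which is killed by $\mfm$. A ring with a single nonzero lower local cohomology module, killed by $\mfm$, is Buchsbaum \cite[Proposition~I.2.12]{SV}.

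The ideal $\mfq$ contains $x^2L[[x,y]]$, $xyL[[x,y]]$ and $y^2K_1[[y]]$. Hence an element of $\mfq^F$ is congruent modulo $\mfq$ to a linear form $\alpha x+\beta y$. As in Theorem~\ref{thm: dim two}, we find $\alpha^q,\beta^q\in K$ for some $q$. Lemma~\ref{lem: field} gives $\alpha,\beta\in K$, so $\mfq^F=\mfq$.

For $q>1$, the coefficient of $x^qy$ in an element of $\mfq^{[q]}$ lies in $K_1$. Since $[K_1:K]\le n<[L:K]$, we have $\theta\notin K_1$, and so $\theta x^qy\in R\setminus\mfq^{[q]}$. Its $p$th power is $x^{pq}\cdot\theta^py^p\in\mfq^{[pq]}$. Finally, an $F$-injective generalized Cohen-Macaulay ring is parameter $F$-closed \cite{Ma}, so $R$ is not $F$-injective.
\end{proof}

\begin{srmk}
This Buchsbaum ring is not even $F$-injective in codimension one. At $\mfp=xL[[x,y]]$ the residue field is $K_1((y))$, so $\theta\notin R_\mfp$, while $\theta^p\in R_\mfp$. Thus $F$ kills the nonzero class of $\theta$ in $H^1_{\mfp R_\mfp}(R_\mfp)=\operatorname{Frac}(R)/R_\mfp$.
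\end{srmk}

\subsection{Normal isolated singularities}

Let $k$ be algebraically closed, and let $d\ge3$. A curve $X$ is ordinary if $F$ is bijective on $H^1(X,\cO_X)$. The general curve of any genus is ordinary \cite{Miller}, so we may choose a smooth projective curve $X$ over $k$ which is ordinary and non-hyperelliptic, of genus $g\ge d(d-1)$. Write $\omega=\omega_X$, and form the Segre product
\[
R=\bigoplus_{j\ge0}H^0(X,\omega^j)\otimes_kk[y_1,\ldots,y_{d-1}]_j.
\]
The canonical ring of $X$ is generated in degree one by Max Noether's theorem, so $R$ is standard graded. It is the section ring of $\omega\boxtimes\cO(1)$ on $X\times\PP^{d-2}$, hence a normal domain of dimension $d$ with an isolated singularity. Let $\mfm$ be its homogeneous maximal ideal.

\begin{sthm}\label{thm: normal}
The ideal $\mfq\subset R_\mfm$ generated by $d$ general linear forms is a Frobenius closed parameter ideal. No parameter ideal contained in $\mfm^2R_\mfm$ is Frobenius closed, and $R_\mfm$ is not $F$-injective.
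\end{sthm}

\begin{proof}
We have $H^i_\mfm(R)=0$ for $i\le1$, and $[H^i_\mfm(R)]_j=H^{i-1}(X\times\PP^{d-2},\omega^j\boxtimes\cO(j))$ for $i\ge2$. By the K\"unneth formula, the only nonzero local cohomology modules are
\[
H^d_\mfm(R)=\bigoplus_{j\le 1-d}H^1(X,\omega^j)\otimes H^{d-2}(\PP^{d-2},\cO(j))
\]
and $M=H^2_\mfm(R)=M_0\oplus M_1$, where
\[
M_0=H^1(X,\cO_X),\qquad M_1=H^1(X,\omega)\otimes(ky_1\oplus\cdots\oplus ky_{d-1}).
\]
For $j<0$, Frobenius is injective on $H^1(X,\omega^j)$ by Lemma~\ref{lem: curve}. It is also injective on the top cohomology of $\PP^{d-2}$. As $k$ is perfect, it is injective on $H^d_\mfm(R)$. By Lemma~\ref{lem: one module}, we have $(\ff)^F/(\ff)\simeq N_2(\ff;M)$ for every system of parameters $\ff$.

The action of $F$ is bijective on $M_0$, while $F(M_1)\subset M_p=0$. So $R_\mfm$ is not $F$-injective. If $(\ff)\subset\mfm^2R_\mfm$, then $\Kos(\ff;M)$ has zero differential, and $N_2(\ff;M)$ contains $\bigwedge^2k^d\otimes M_1\ne0$. This proves the second sentence of the theorem.

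Now let $f_i=\sum_j\eta_{ij}y_j$ for $1\le i\le d$, with general $\eta_{ij}\in H^0(X,\omega)$. Then $\ff$ is a system of parameters, and the $d(d-1)$ forms $\eta_{ij}$ are linearly independent. By Serre duality, the map
\[
M_0\to M_1^{\oplus d},\qquad \xi\mapsto(f_1\xi,\ldots,f_d\xi),
\]
is surjective. Given $w\in M_1$ and $i\neq j$, choose $l\notin\{i,j\}$ and $\xi\in M_0$ with $f_l\xi=w$ and $f_h\xi=0$ for $h\ne l$. The Koszul differential sends $e_l\wedge e_i\wedge e_j\otimes\xi$ to $e_i\wedge e_j\otimes w$. Thus every element of $\bigwedge^2k^d\otimes M_1$ is a boundary.

Let $c=c_0+c_1$, with $c_i\in\bigwedge^2k^d\otimes M_i$, be a cycle whose class is killed by $F^e$ for some $e\ge1$. Since $\Kos(\ff^{p^e};M)$ has zero differential, we get $F^e(c_0)=F^e(c)=0$. Hence $c_0=0$, and $c$ is a boundary. Therefore $N_2(\ff;M)=0$, and $\mfq=(\ff)$ is Frobenius closed.
\end{proof}

Since $\mfq^{[q]}\subset\mfm^2R_\mfm$ for $q>1$, this completes the proof of Theorem~\ref{thm A}.

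\section{Frobenius powers and $F$-injectivity}

In this section we prove Theorem~\ref{thm B}. The argument applies to every integer $d\ge4$ such that
\begin{equation}\label{eq: divisibility}
d-1\ \text{does not divide}\ 2p^e\ \text{for any}\ e\ge0.
\end{equation}
This holds for $d=4$ when $p\ne3$, and for $d=5$ when $p$ is odd.

Let $E$ be an elliptic curve over $\F_p$, and let $\cL$ be a line bundle of degree $d$ on $E$, for example $d$ times the origin. The section ring $A=\bigoplus_jH^0(E,\cL^j)$ has dimension two, and it is generated by a basis $\xx=x_1,\ldots,x_d$ of $V=H^0(E,\cL)$. Let $\cM$ be the kernel of $V\otimes\cO_E\to\cL$. It has rank $d-1$ and slope $-d/(d-1)$.

A bundle is \textbf{strongly semistable} if all its Frobenius pullbacks are semistable. We use two known facts. Semistable bundles on an elliptic curve are strongly semistable \cite[Theorem~2.1]{MR}, and tensor products of strongly semistable bundles are strongly semistable \cite[Theorem~3.23]{RR}. The semistability of $\cM$ is also well known, and we recall the short proof.

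\begin{slem}\label{lem: semistable}
The bundle $\bigwedge^2\cM$ is strongly semistable.
\end{slem}

\begin{proof}
We may extend scalars to $\overline{\F}_p$. Since $H^0(\cM)=0$, Serre duality and Riemann-Roch give $h^0(\cM^\vee)=d$. The injection $V^\vee\to H^0(\cM^\vee)$ is therefore bijective. So every endomorphism of $\cM$ extends to $V\otimes\cO_E$. The extension induces a scalar on $\cL$, and hence the same scalar on $V=H^0(\cL)$. Thus $\cM$ is indecomposable.

On an elliptic curve the Harder-Narasimhan filtration splits by Serre duality, so $\cM$ is semistable. By the two facts above, $\cM\otimes\cM$ is strongly semistable. So is its quotient $\bigwedge^2\cM$, which has the same slope.
\end{proof}

\begin{slem}\label{lem: elliptic}
If \eqref{eq: divisibility} holds, then $F:H_1(\xx^q;A)\to H_1(\xx^{pq};A)$ is injective for every $q$.
\end{slem}

\begin{proof}
Write $q=p^e$. The Koszul complex of sheaves on $E$ defined by $\xx^q$ is exact, and it is the pullback under $F^e$ of the one defined by $\xx$. Its sheaves of cycles are $\cZ_{i,q}=F^{e*}(\bigwedge^i\cM\otimes\cL^{-i})$. For each $j$ we have an exact sequence
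\[
0\to\cZ_{2,q}\otimes\cL^j\to{\textstyle\bigwedge^2}V\otimes\cL^{j-2q}\to\cZ_{1,q}\otimes\cL^j\to0.
\]
The sections of the last term are the $1$-cycles of $\Kos(\xx^q;A)$ of degree $j$. The sections of the middle term map onto the $1$-boundaries of degree $j$. Hence the connecting homomorphism gives an embedding
\[
H_1(\xx^q;A)_j\hookrightarrow H^1(E,\cW),\qquad \cW=\cZ_{2,q}\otimes\cL^j.
\]
Frobenius pulls the exact sequence for $(q,j)$ back to the one for $(pq,pj)$. It therefore suffices to show that $H^1(E,\cW)\to H^1(E,F^*\cW)$ is injective.

By Lemma~\ref{lem: semistable}, the bundle $\cW$ is strongly semistable. Its slope is
\[
d\left(j-2q-\frac{2q}{d-1}\right),
\]
which is nonzero by \eqref{eq: divisibility}. If the slope is positive, then $H^1(E,\cW)=H^0(E,\cW^\vee)^\vee=0$. If it is negative, then $H^0(E,F^*\cW)=0$, and Lemma~\ref{lem: curve} applies because $\omega_E\simeq\cO_E$.
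\end{proof}

Since slope zero never occurs, this lemma holds whether or not $E$ is ordinary. Supersingular elliptic curves exist over every $\F_p$ \cite[Theorem~4.1]{Waterhouse}, so the next result gives Theorem~\ref{thm B}.

\begin{sthm}
Suppose that \eqref{eq: divisibility} holds and that $E$ is supersingular. Write the completion of $A$ as $\widehat A=Q/I$, where $Q=\F_p[[x_1,\ldots,x_d]]$. Then $R=Q\pin I$ is a complete local domain which is not $F$-injective, and $(x_1^q,\ldots,x_d^q)R$ is Frobenius closed for every $q$.
\end{sthm}

\begin{proof}
The ring $R$ is contained in $\F_{p^2}[[x_1,\ldots,x_d]]$, so it is a domain. We have $\dim\widehat A=2\le d-2$, so Corollary~\ref{cor: pinch} applies. Frobenius kills $[H^2_\mfm(A)]_0=H^1(E,\cO_E)\ne0$, and hence $R$ is not $F$-injective.

The modules $H_1(\xx^q;A)$ have finite length and are unchanged by completion. Lemma~\ref{lem: elliptic} thus gives $N_1(\xx^q;\widehat A)=0$ for every $q$, and each $(\xx^q)R$ is Frobenius closed.
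\end{proof}

\begin{srmk}
No generalized Cohen-Macaulay ring behaves in this way. Let $\mfq=(x_1,\ldots,x_d)$ be a parameter ideal of such a ring. For large $q$ the sequence $\xx^q$ is standard, and so $H^0_\mfm(R/(x_1^q,\ldots,x_i^q))$ embeds in $R/\mfq^{[q]}$ for each $i\le d$ \cite[Sections~2 and~3]{Trung}. The direct limit of these modules is $H^i_\mfm(R)$, compatibly with Frobenius \cite[proof of Theorem~3.7]{QS}. Hence $R$ is $F$-injective if all the $\mfq^{[q]}$ are Frobenius closed.
\end{srmk}

\section{Deformations and power series extensions}

This section proves Theorem~\ref{thm C}. For a complete local ring $A$ whose residue field does not contain $\F_{p^2}$, set
\[
R(A)=A[[x,y]]\pin{(x,y)}=A[[x,y]]\oplus(x,y)A[[x,y]]\,\tau.
\]
If $A$ is Cohen-Macaulay and $F$-injective, then so is $A[[x,y]]$ by Fedder's theorem. In that case Corollary~\ref{cor: pinch} applies, and $R(A)$ is $F$-injective. The parameter ideals of $R(A)$, however, also detect Frobenius closure for ideals of $A$ with one extra generator.

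\begin{slem}\label{lem: extra generator}
Let $f_1,\ldots,f_r$ be a system of parameters of $A$, let $b\in\mfm$, and let $J=(f_1,\ldots,f_r,b)$. If $z\in J^F\setminus J$, then $\mfq=(f_1,\ldots,f_r,b+x,y)R(A)$ is a parameter ideal, and $\tau yz\in\mfq^F\setminus\mfq$.
\end{slem}

\begin{proof}
The listed elements generate a parameter ideal $\mfa$ of $A[[x,y]]$, and $\mfq=\mfa\oplus(x,y)\mfa\,\tau$. The coefficient of $y$ in an element of $(x,y)\mfa$ lies in $J$. Thus $\tau yz\notin\mfq$.

Choose $q$ with $z^q\in J^{[q]}$. The elements $\tau^qx^q$ and $\tau^qy^q$ lie in $R(A)$. So $\mfq^{[q]}$ contains each $\tau^qy^qf_i^q$, as well as
\[
\tau^qy^qb^q=(\tau^qy^q)(b+x)^q-(\tau^qx^q)y^q.
\]
Hence it contains $(\tau yz)^q$.
\end{proof}

The ring $A$ in the next theorem is the standard example showing that $F$-purity does not deform, due to Fedder \cite{Fedder} and Singh \cite{Singh}. It is also used in \cite[Section~6]{QS}.

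\begin{sthm}
Let $A=\F_p[[s,u,v,w]]/(uv,uw,w(v-s^2))$ and $R=R(A)$. Then $R$ is $F$-injective of dimension $4$, the element $s$ is a nonzerodivisor, and $R/sR$ is $F$-pure. The ring $R$ is not parameter $F$-closed.
\end{sthm}

\begin{proof}
The defining ideal of $A$ has height two and is generated by the maximal minors of
\[
\begin{pmatrix}u&0&v-s^2\\0&w&v\end{pmatrix},
\]
so $A$ is Cohen-Macaulay of dimension two. The quotient $A/sA=\F_p[[u,v,w]]/(uv,uw,vw)$ is $F$-pure of dimension one. Thus $s$ is a nonzerodivisor on $A$, and $A$ is $F$-injective. The same two statements follow for $R$.

The ring $R/sR=R(A/sA)$ consists of the series in $\F_{p^2}[[u,v,w,x,y]]/(uv,uw,vw)$ in which each monomial not divisible by $x$ or $y$ has coefficient in $\F_p$. The usual Frobenius splitting $\sum_\mu c_\mu\mu\mapsto\sum_\mu c_{\mu^p}^{1/p}\mu$, where $\mu$ runs over the monomials, preserves this subring. So $R/sR$ is $F$-pure.

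The elements $s^2$ and $u+v-w$ form a system of parameters of $A$. Let $J=(s^2,u+v-w,v)$. Then $A/J=\F_p[s,w]/(s^2,w^2)$, so $sw\notin J$. On the other hand,
\[
(sw)^p=s^{p-2}vw^p=-s^{p-2}v(u-w)^p\in J^{[p]}.
\]
By Lemma~\ref{lem: extra generator}, $R$ is not parameter $F$-closed.
\end{proof}

The second example in Theorem~\ref{thm C} cannot be $F$-pure, since $F$-purity passes to power series rings in the $F$-finite case. We therefore have to control all of its parameter ideals directly. Let $K\subset L=K(\theta)$ be as in \eqref{eq: theta}, with $n=7$, and set
\[
A_0=K+tL[[t]],\qquad A=A_0[[s]]=K[[s]]+tL[[s,t]].
\]
The ring $A_0$ is a one-dimensional complete local domain. Frobenius is injective on $H^1_\mfm(A_0)=L((t))/A_0$ by the last assertion of Lemma~\ref{lem: field}. So every power series ring over $A_0$ is Cohen-Macaulay and $F$-injective.

\begin{slem}\label{lem: four elements}
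If $\ff=f_1,\ldots,f_4$ generates an $\mfm$-primary ideal of $A$, then $F:H_1(\ff;A)\to H_1(\ff^p;A)$ is injective.
\end{slem}

\begin{proof}
Write $H_j(-)=H_j(\ff;-)$. We must show that $H_1(A)\to H_1(A^{1/p})$ is injective. Let $B=L[[s,t]]$, $V=K[[s]]$ and $W=L[[s]]=B/tB$. Since $A$ is the preimage of $V$ in $B$, there is an exact sequence of $A$-modules
\[
0\to A\to B\oplus V\to W\to0,
\]
which maps to the corresponding sequence of $p$th roots. It gives an exact sequence
\[
H_2(B)\oplus H_2(V)\to H_2(W)\xrightarrow{\ \delta\ }H_1(A)\to H_1(B)\oplus H_1(V).
\]
Let $\xi\in H_1(A)$ map to zero in $H_1(A^{1/p})$. The inclusions $B\subset B^{1/p}$ and $V\subset V^{1/p}$ split, so $\xi=\delta(\zeta)$ for some $\zeta\in H_2(W)$. The image of $\zeta$ in $H_2(W^{1/p})$ comes from $H_2(B^{1/p})\oplus H_2(V^{1/p})$.

Let $Z$ be the cokernel of $H_2(B)\to H_2(W)$, a $W$-module of finite length. Let $U\subset Z$ be the image of $H_2(V)$, and let $z\in Z$ be the class of $\zeta$. It suffices to prove that $z\in U$, since then $\xi=0$.

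For each of the regular rings $D=B,V,W$, flatness gives $H_2(D^{1/p})=H_2(D)\otimes_DD^{1/p}$. Therefore the cokernel of $H_2(B^{1/p})\to H_2(W^{1/p})$ is $Z\otimes_WW^{1/p}$, and in this module $z\otimes1$ lies in the image of $U\otimes_VV^{1/p}$. Put $U'=U+Vz$. We claim that
\begin{equation}\label{eq: claim}
U'\otimes_VV^{1/p}\to Z\otimes_WW^{1/p}
\end{equation}
is injective. Granting this, we get $(U'/U)\otimes_VV^{1/p}=0$, and $z\in U$ by faithful flatness.

To prove the claim, decompose $V^{1/p}$ and $W^{1/p}$ according to the powers $s^{i/p}$ with $0\le i<p$. This exhibits \eqref{eq: claim} as a direct sum of $p$ copies of the map
\[
U'\otimes_KK^{1/p}\to Z\otimes_LL^{1/p}.
\]
The latter map commutes with the nilpotent operator $s$, so it is enough to check injectivity on $(0:_{U'}s)\otimes_KK^{1/p}$. Now $V$ is a discrete valuation ring, and $H_2(V)$ is a subquotient of a free $V$-module of rank $\binom42=6$. Hence $U'$ has at most $7$ generators, and $\dim_K(0:_{U'}s)\le7=n$. The claim follows from Lemma~\ref{lem: field}.
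\end{proof}

\begin{sthm}
The ring $R=R(A)$ is an $F$-finite complete local domain of dimension $4$ which is parameter $F$-closed. The ring $R[[u]]$ is $F$-injective but not parameter $F$-closed.
\end{sthm}

\begin{proof}
As $L$ is purely transcendental over $\F_p$, the ring $L'=L\otimes_{\F_p}\F_{p^2}$ is a field. So $R\subset L'[[s,t,x,y]]$ is a domain. It is finite over $K[[s,t,x,y]]$, hence $F$-finite of dimension $4$. Let $\ff$ be any system of parameters of $R$. Applying Lemma~\ref{lem: four elements} to the image of each $\ff^q$ in $A$ gives $N_1(\ff;A)=0$. By Corollary~\ref{cor: pinch}, $(\ff)$ is Frobenius closed.

We have $R[[u]]=R(A[[u]])$, which is $F$-injective. The elements $t^2,s^7,u^7$ form a system of parameters of $A[[u]]=K[[s,u]]+tL[[s,t,u]]$. Set
\[
b=t\sum_{i=0}^6\theta^is^iu^{6-i},\qquad J=(t^2,s^7,u^7,b),\qquad z_i=\theta^its^6u^6\quad(0\le i\le7).
\]
For $i\le6$ we have $s^{6-i}u^ib\equiv z_i\pmod{(s^7,u^7)}$, so $z_i\in J$. By \eqref{eq: theta},
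\[
z_7^p=-\sum_{i=0}^6a_iz_i^p\in J^{[p]}.
\]
The terms of an element of $A[[u]]$ which do not involve $t$ have coefficients in $K$. Consequently, the coefficient of $ts^6u^6$ in any element of $J$ lies in $K+K\theta+\cdots+K\theta^6$. This subspace does not contain $\theta^7$, because $[L:K]=7p$. Thus $z_7\in J^F\setminus J$. By Lemma~\ref{lem: extra generator}, the parameter ideal $(t^2,s^7,u^7,b+x,y)$ of $R[[u]]$ is not Frobenius closed.
\end{proof}

This proves Theorem~\ref{thm C}. Our constructions leave the following questions open.

\begin{question}
Let $R$ be a complete parameter $F$-closed ring with perfect residue field. Is $R[[u]]$ parameter $F$-closed?
\end{question}

\begin{question}
The ring in Theorem~\ref{thm: Buchsbaum} has an imperfect residue field. If a Buchsbaum ring with perfect residue field has a Frobenius closed parameter ideal, must it be $F$-injective?
\end{question}

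\begin{question}
Complete local domains of dimension two are generalized Cohen-Macaulay, so a complete domain with the properties in Theorem~\ref{thm B} has dimension at least three. Is there one of dimension three?
\end{question}

\begin{thebibliography}{Wat69}

\bibitem[DF07]{DF}
M.~D'Anna and M.~Fontana, \emph{An amalgamated duplication of a ring along an ideal: the basic properties}, J. Algebra Appl. \textbf{6} (2007), 443--459.

\bibitem[EH08]{EH}
F.~Enescu and M.~Hochster, \emph{The Frobenius structure of local cohomology}, Algebra Number Theory \textbf{2} (2008), 721--754.

\bibitem[Fed83]{Fedder}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[HH94]{HH}
M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[Ma15]{Ma}
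L.~Ma, \emph{$F$-injectivity and Buchsbaum singularities}, Math. Ann. \textbf{362} (2015), 25--42.

\bibitem[MP21]{MP}
K.~Maddox and V.~Pandey, \emph{Homological properties of pinched Veronese rings}, arXiv preprint, November 2021.

\bibitem[MR83]{MR}
V.~B.~Mehta and A.~Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, in Algebraic Geometry: Open Problems (Ravello, 1982), Lecture Notes in Math. \textbf{997}, Springer, 1983, 315--320.

\bibitem[Mil72]{Miller}
L.~Miller, \emph{Curves with invertible Hasse-Witt-matrix}, Math. Ann. \textbf{197} (1972), 123--127.

\bibitem[QS17]{QS}
P.~H.~Quy and K.~Shimomoto, \emph{$F$-injectivity and Frobenius closure of ideals in Noetherian rings of characteristic $p>0$}, Adv. Math. \textbf{313} (2017), 127--166; arXiv:1601.02524.

\bibitem[RR84]{RR}
S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. (2) \textbf{36} (1984), 269--291.

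\bibitem[SS26]{SS}
K.~Schwede and A.~Simpson, \emph{$F$-injectivity does not deform}, arXiv:2608.15470, 2026.

\bibitem[Sin99]{Singh}
A.~K.~Singh, \emph{Deformation of $F$-purity and $F$-regularity}, J. Pure Appl. Algebra \textbf{140} (1999), 137--148.

\bibitem[SV86]{SV}
J.~St\"uckrad and W.~Vogel, \emph{Buchsbaum Rings and Applications}, Springer, 1986.

\bibitem[Tru86]{Trung}
N.~V.~Trung, \emph{Toward a theory of generalized Cohen-Macaulay modules}, Nagoya Math. J. \textbf{102} (1986), 1--49.

\bibitem[Wat69]{Waterhouse}
W.~C.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}
\end{document}
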